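# Eigenstate Thermalization, Braid Statistics, and Statistical Mechanics in Two Dimensions – An Approach without Berry's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the momentum distribution of a dilute two-dimensional gas is thermal in all but an exponentially small fraction of its exact energy eigenstates. The particles are hard discs or points, with Bose, Fermi, abelian or non-abelian braid statistics. The density stays fixed in the thermodynamic limit, and the energy shell may be as thin as a constant multiple of $k_BT$. Neither Berry's conjecture nor a random matrix hypothesis is assumed. From those hypotheses, Jain and Alonso expressed the first correction to the Maxwell law through an unsolved counting problem for braids. For point particles we evaluate the correction explicitly, with a controlled remainder.

## 1. Introduction

Several routes lead from the eigenstates of an isolated system to statistical mechanics. Berry [1] conjectured that chaotic eigenfunctions resemble Gaussian random waves. From this conjecture Srednicki [2] derived the Maxwell, Bose and Fermi laws in single eigenstates of a hard-sphere gas, and Deutsch [3] had reached thermal eigenstates through a random matrix perturbation. Jain and Alonso [4] carried the argument to two dimensions, where exchanges form the braid group. Their momentum distribution is conditional on a random-wave ansatz and stops at the first quantum correction. The coefficient of that correction is a ratio of two unevaluated sums over braids.

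Thermalization of *most* eigenstates has since been established for short-range lattice systems [5]. Mori [6] and Tasaki [7] obtained exponential bounds for spin systems in one dimension or at high temperature. For spin systems, equivalence of ensembles is also known with a shell of constant width at a suitably tuned energy [8]. In the continuum, large deviation results cover the particle number of ideal and dilute Bose and Fermi gases [9]. For anyons, the second virial coefficient is known [10,11], and rigorous work on the thermodynamic limit has concerned the ground state [12,13], most recently that of Ataei, Fournais and Solovej. These results do not describe excited eigenstates of the anyon gas, whose statistical interaction has infinite range and a complex path weight.

We ask whether the thermal momentum distribution can be derived for this gas from the Schrödinger equation alone. We show that it can, for all but an exponentially small fraction of the eigenstates, at every sufficiently small fixed density. As far as we know, this is the first eigenstate thermalization theorem for a continuum anyon gas at positive density.

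In Section 2 we specify the gas and the momentum observable, and state the result. In Section 3 we control the sum over braids, construct the thermal distribution and compute its first correction. In Section 4 we find the entropy of a thin energy shell and count the non-thermal eigenstates in it. Section 5 contains concluding remarks.

## 2. Statistics and Momentum in Two Dimensions

We put $\hbar^2/2m=k_B=1$, so that the thermal wavelength is given by $\lambda^2=4\pi\beta$.

By a *statistics* we mean finite-dimensional unitary representations $R_N$ of the braid groups $B_N$, together with operators $\Omega_N$ commuting with them. We require $1\le\Omega_N\le\Omega_{\max}$ uniformly in $N$, and

$$\chi(b):=\operatorname{tr}\Omega_NR_N(b),\qquad \chi(b\otimes b')=\chi(b)\chi(b'), \tag{1}$$

where $b\otimes b'$ places two braids side by side. Let $d\ge1$ be the value of $\chi$ on a single strand. Then $|\chi|\le d^N$ on $B_N$. The definition includes:

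- abelian anyons, $R_N(\sigma_i)=e^{i\pi\nu}$, with $\Omega=1$;
- representations built from a unitary Yang–Baxter matrix, with $\Omega=1$;
- anyons of a unitary braided fusion category, such as Ising or Fibonacci anyons. Here the space is the sum of the fusion spaces over all total charges, and $\Omega$ is the quantum dimension of the total charge.

Suppose that a closed motion of the particles consists of closed motions in disjoint simply connected open sets. An isotopy of the plane places these motions side by side. Hence $\chi$ is the product of its values on the parts. We call this the *splitting property* (compare [12]).

Wave functions are sections of the flat bundle that $R_N$ defines over the configurations of $N$ distinct points [14]. The particles are discs of radius $a\ge0$ which may not overlap or leave the container. The Hamiltonian $H$ is the Friedrichs extension of $-\sum_j\nabla_j^2$ on smooth sections compactly supported in the allowed configurations. We extend wave functions by zero.

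Momentum needs care, because the two components of an anyon's kinetic momentum do not commute [15]. However, *the horizontal components of all the particles do commute*. Up to a null set, configuration space is the convex set

$$\{(x_1,\dots,x_N)\in\mathbb R^N,\quad y_1<\dots<y_N\},$$

on which the flat bundle is trivial. In this trivialization the horizontal kinetic momenta are $p_j=-i\partial/\partial x_j$. They are commuting self-adjoint operators, with $\sum_j\|p_j\psi\|^2\le\langle\psi,H\psi\rangle$. For bosons and fermions they are the usual ones. A single measurement yields the histogram

$$F^{\rm emp}=\frac1N\sum_j\delta_{p_j}.$$

Let $\Lambda$ be a bounded convex open set of unit area, and take the container $\Lambda_L=L\Lambda$. We choose the unit of length so that the energy per particle tends to one:

$$L\to\infty,\qquad N/L^2\to\rho,\qquad E/N\to1. \tag{2}$$

Let $\Pi$ project on the $N$-particle eigenstates with energy in $(E-\Delta,E]$, and put $\mathcal D=\operatorname{Tr}\Pi$. The next two sections establish the following.

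**Theorem.** *There are a universal constant $\Delta_0$ and a number $\rho_0>0$, depending only on $d$, with the following property. Fix a statistics, $0\le a\le1$ and $0<\rho\le\rho_0$. Let $\Sigma$ and $F$ be the thermal entropy density and momentum distribution constructed in Section 3; they do not depend on $\Lambda$. Then in the limit (2), for any widths $\Delta\ge\Delta_0$,*

$$\ln\mathcal D=L^2\Sigma+o(N). \tag{3}$$

*For $\delta>0$, let $Q_\delta$ project on the outcomes for which the Lévy distance between $F^{\rm emp}$ and $F$ exceeds $\delta$. There is $c>0$ such that, for large $N$,*

$$\operatorname{Tr}\Pi Q_\delta\le e^{-cN}\mathcal D. \tag{4}$$

*Consequently, in any orthonormal eigenbasis of the shell, all but a fraction $e^{-cN/2}$ of the eigenstates satisfy $\langle\psi,Q_\delta\psi\rangle\le e^{-cN/2}$.*

In physical terms, $\rho\lambda^2$ must be small and $a$ at most of order $\lambda$. Since $\Lambda$ may be rotated, the theorem holds in every direction with the same $F$.

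## 3. Momentum distribution

Call a real function $f$ a *test function* if $|f|\le1$ and $f(p)=\int e^{ipv}\hat f(dv)$ for a finite complex measure $\hat f$ of compact support. Put $A=\sum_jf(p_j)$. For a convex container we study

$$Z(z,\beta,s)=\sum_Nz^N\operatorname{Tr}\Omega\, e^{-\beta H}e^{sA}. \tag{5}$$

*The sum over braids.* We have $e^{sf(p)}=\int e^{ipv}j_s(dv)$, where $j_s$ is the convolution exponential of $s\hat f$. The operator $e^{ivp_j}$ slides a particle horizontally. The Feynman–Kac formula therefore writes (5) as an integral over closed *histories*. In a history, each particle first slides by $v_j$, with weight $j_s(dv_j)$. It then follows a Brownian leg of duration $\beta$ to the starting point of one of the particles. The hard core is imposed on the Brownian legs only.

Let $\mathcal W$ be the complex measure on histories, including the factor $z^N/N!$ and the sum over permutations. As usual [16], the cycles of the permutation break a history into *loops*. Before the hard core is imposed, $\mathcal W=\sum_n\mathsf w^{\otimes n}/n!$, where the loop measure $\mathsf w$ gives a loop of $k$ legs the factor $z^k/k$. For any bounded open set $O$ we define

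$$Z(O)=\int\chi\,d\mathcal W, \tag{6}$$

over histories whose discs stay in $O$, also during the slides. For convex $O$ this equals (5).

The integral (6) is positive for every $O$. Fix the ordinates of the particles. Each centre is then confined to a disjoint union of horizontal intervals $I$, and a slide is allowed exactly when it stays in one interval. The allowed slides therefore act as the operator

$$G=\bigotimes_j\bigoplus_I 1_I\,e^{sf(p_j)}\,1_I\ \ge0.$$

It follows that

$$Z(O)=\sum_Nz^N\operatorname{Tr}\Omega\,e^{-\beta H/2}Ge^{-\beta H/2}\ge1. \tag{7}$$

*A bound for one loop.* Tile the plane by closed unit cells. The *footprint* of a history is the set of cells met by its discs. Let $K$ be the number of cells met by one Brownian leg, with $\beta\in[\frac14,2]$.

Up to a constant factor, $K$ is at most one plus the number of successive exits of the leg from discs of unit radius. By the strong Markov property it has all exponential moments. This also holds for the unnormalized bridge, uniformly in its end points. To see this, split the bridge at mid-time, use $e^{c(K'+K'')}\le\frac12(e^{2cK'}+e^{2cK''})$, and bound the heat kernel of the other half by its maximum.

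A slide and a leg together contribute at most $C_0(1+|v|+K)$ cells to the footprint. Choose $s_0>0$, depending on $f$, so that for $|s|\le s_0$

$$\int e^{7C_0|v|}|j_s|(dv)\le\exp\Big(|s|\int e^{7C_0|v|}|\hat f|(dv)\Big)\le2.$$

We integrate the first $k-1$ legs of a loop freely and the last as a bridge. For loops starting in a given cell this gives

$$\int d^{\,k}\,e^{7|\text{footprint}|}\,d|\mathsf w|\le\sum_{k\ge1}(C_1z)^k\le2C_1z\le1\qquad(z\le ez_0), \tag{8}$$

where $z_0=1/(2eC_1)$ depends only on $d$. In particular, $Z(O)\le e^{2C_1zn}$ if $O$ meets $n$ cells.

*Removing the long-range interaction.* A *polymer* $S$ is a finite set of cells connected through edges. Its *holes* are the finite components of its complement. Its *filling* $\hat S$ is the union of $S$ and its holes. For a set of cells $T$, let $T^\circ$ be the interior of its union.

If $T$ is a hole or a filling, $T^\circ$ is connected and has connected complement in the sphere, so it is simply connected. Two disjoint polymers either have disjoint fillings, or the filling of one lies in a hole of the other.

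Fix the container, and let $Z_T$ be (6) for its intersection with $T^\circ$. Join two loops when their footprints share a cell, and call the resulting connected groups *clumps*. Different clumps have disjoint polymers as footprints, so the hard core does not couple them. However, a clump braids around all particles in its holes, however far away they are. Following the idea of Pirogov–Sinai theory [17], we divide out the holes and set

$$\zeta(S)=\frac{1}{\prod_{T}Z_T}\int d\mathcal W(\omega)\int d\mathcal W(\eta)\;\chi(\omega\cup\eta). \tag{9}$$

Here $T$ runs over the holes of $S$, $\omega$ over the clumps with footprint $S$, and $\eta$ over all histories in the holes.

The essential estimate is that, for a clump with $k$ particles,

$$\Big|\int d\mathcal W(\eta)\,\chi(\omega\cup\eta)\Big|\le d^{\,k}\prod_TZ_T. \tag{10}$$

To prove it, hold these $k$ particles at their initial positions. Restrict the flat bundle to the configurations $Y$ of the particles in the holes. Parallel transport along $\omega$ at fixed $Y$ defines a unitary operator $U_\omega$.

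The clump stays in $S^\circ$, which is disjoint from the holes. The two motions thus take place in the two factors of a product space. By flatness, $U_\omega$ commutes with every parallel transport in $Y$, and hence with $e^{-\beta H/2}$. The integral in (10) equals

$$\sum_nz^n\operatorname{Tr}U_\omega\,\Omega\, e^{-\beta H/2}Ge^{-\beta H/2},$$

where $H$ and $G$ refer to $n$ particles in the holes. The operator multiplying $U_\omega$ is positive. So the modulus is at most the same sum with $U_\omega=1$. That sum is the integral with the clump at rest, which is $d^k\prod_TZ_T$ by the splitting property. This proves (10).

The footprints of the loops of $\omega$ cover $S$. Hence (8) and (10) give

$$|\zeta(S)|\le e^{-7|S|}\,e^{|S|}=e^{-6|S|}. \tag{11}$$

Now sort the histories by their outermost clumps. These have disjoint fillings, and the histories in their holes are unrestricted. By splitting,

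$$Z=\sum_{\{S_i\}}\prod_i\Big(\zeta(S_i)\prod_{T\text{ hole of }S_i}Z_T\Big),$$

summed over families with disjoint fillings. The same identity holds for each $Z_T$. Induction on the number of cells gives

$$Z=\sum_{\{S_i\}\text{ pairwise disjoint}}\ \prod_i\zeta(S_i). \tag{12}$$

Thus the only remaining interaction is that polymers may not overlap.

We use the theorem of Kotecký and Preiss [18] in the following form. Suppose that $\sum_{S\ni c}|\zeta(S)|e^{2|S|}\le1$ for every cell $c$. Then the logarithm of (12) is a sum of terms $\Psi(\mathcal C)$ over families $\mathcal C$ of polymers connected by overlaps. Each term depends only on the weights in $\mathcal C$. Writing $|\mathcal C|$ for the number of cells covered,

$$\sum_{\mathcal C\text{ covering }c}|\Psi(\mathcal C)|\,e^{|\mathcal C|}\le1. \tag{13}$$

The hypothesis follows from (11), since at most $16^n$ polymers of size $n$ contain $c$. As $Z>0$, we may replace $\Psi$ by its real part.

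The weight of a polymer lying inside a convex container equals its translation-invariant value in the whole plane. Let $\phi_{mn}$ be the sum of the whole-plane terms whose bounding rectangle is a given $m\times n$ rectangle. Each such family covers at least $m+n-1$ cells, including one in the first column. By (13),

$$|\phi_{mn}|\le n\,e^{-(m+n-1)}. \tag{14}$$

Only $O(L)$ cells meet the boundary of $\Lambda_L$. Using (13) once more, we find

$$\ln Z(\Lambda_L)=L^2P(z,\beta,s)+O(L),\qquad P=\sum_{m,n\ge1}\phi_{mn}. \tag{15}$$

*Smoothness.* Estimate (10) needs real parameters, so analyticity of $P$ does not follow. We show instead that $P$ is $C^\infty$ on the closed box $[0,z_0]\times[\frac12,2]\times[-s_0,s_0]$.

Take a rectangle of $n$ cells. Expanding (5) in eigenstates gives $Z=\int z^Ne^{-\beta E+sA}\,d\mathfrak m$, with a positive measure $\mathfrak m$ supported on $|A|\le N$. In the corresponding probability distribution, (7) and (8) give

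$$\langle e^{N+E/4}\rangle=Z(ez,\beta-\tfrac14,s)/Z(z,\beta,s)\le e^n.$$

Therefore $\langle(N+E)^k\rangle\le C_kn^k$.

A derivative of $Z$ of total order $k$, with $j$ differentiations in $z$, has modulus at most

$$\int N(N-1)\cdots(N-j+1)\,z^{N-j}(N+E)^{k-j}e^{-\beta E+sA}\,d\mathfrak m.$$

For $z\ge z_0/n$ this is at most $C_kn^{2k}Z$. The same bound holds for smaller $z$, because the majorant increases with $z$, while $Z\ge1$ everywhere and $Z\le e$ at $z=z_0/n$. Hence $\|\ln Z\|_{C^k}\le C_kn^{2k}$.

As in the finite-lattice method [19], we write

$$\ln Z_{m\times n}=\sum_{m'\le m,\ n'\le n}(m-m'+1)(n-n'+1)\,\phi_{m'n'}.$$

So $\phi_{mn}$ is the second difference of $\ln Z_{m\times n}$ in both $m$ and $n$. It follows that $\|\phi_{mn}\|_{C^k}\le C_k(mn)^{2k}$. Combine this with (14) and the interpolation inequality

$$\|\phi\|_{C^k}\le C\|\phi\|_{C^0}^{1/2}\|\phi\|_{C^{2k}}^{1/2}.$$

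The series for $P$ then converges in every $C^k$. At $s=0$ the bounds depend only on $d$. Moreover, the Taylor coefficients in $P=b_1z+b_2z^2+\cdots$, and their derivatives in $\beta$ and $s$, are the limits per unit area of those of $\ln Z$ in squares.

*The thermal state.* At $s=0$ we define the density, energy per particle and entropy density by

$$\rho=z\partial_zP,\qquad \rho\epsilon=-\partial_\beta P,\qquad \Sigma=P+\beta\rho\epsilon-\rho\ln z. \tag{16}$$

Since $b_1=d/4\pi\beta$, the map $(z,\beta)\mapsto(\rho,\epsilon)$ is smooth up to $z=0$, where its Jacobian is invertible. It therefore has a smooth inverse for $\rho\le\rho_0$ and $\epsilon$ near $1$. Unless stated otherwise, $z$ and $\beta$ now correspond to $(\rho,1)$. Note that $\Sigma=\rho[\ln(1/\rho)+O(1)]$.

The function $\ln Z$ is convex in $(\ln z,\beta,s)$, so its first derivatives converge in (15). The finite-volume momentum distributions $f\mapsto\langle A\rangle/\langle N\rangle$ have second moments at most $\langle H\rangle/\langle N\rangle$, so they are tight. They therefore converge to a probability measure $F$, with

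$$F(f)=\rho^{-1}\,\partial_sP\big|_{s=0}. \tag{17}$$

This is smooth in $(\rho,\beta)$ up to $\rho=0$. Thus $F(f)$ has an asymptotic expansion to all orders in $\rho$, whose $k$-th term involves at most $k+1$ particles.

*The first correction.* We now take $a=0$ and compute the first term. Write $\chi(\sigma_1^n)=\sum_cw_ce^{i\pi\nu_cn}$ on $B_2$, where $|\nu_c|\le1$ and $\sum_cw_c=d^2$. The coefficient $b_2$ is linear in $\chi$ and even in each $\nu_c$, so it suffices to treat one phase $\nu\in[0,1]$.

In $Z_2-\frac12Z_1^2$, a history without exchange contributes only if the convex hull of its relative path contains the origin. Dominated convergence therefore allows us to work in the whole plane. Separating the centre of mass gives, at $s=0$,

$$\partial_sb_2=\frac4{\lambda^2}\int e^{-u^2/8\beta}J_{2\beta}(u)\,\hat f(du),\qquad J_t(u)=\int_{y>0}\big[\operatorname{Re}K_t(\vec r+u\hat x,\vec r)-K^0_t(u\hat x)\big]\,d^2r. \tag{18}$$

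Here $K_t^0(\vec r)=e^{-r^2/4t}/4\pi t$, and $K_t$ is the heat kernel of the relative motion. The convex hull has mean area at most $C(t+u^2)$. So the last integral converges absolutely, with a bound uniform in $t$.

In polar coordinates on the upper half-plane, with $\vartheta=\varphi-\varphi'$,

$$K_t(\vec r,\vec r\,')=\frac{e^{-(r^2+r'^2)/4t}}{2\pi t}\sum_{\mu\in\nu+2\mathbb Z}I_{|\mu|}\Big(\frac{rr'}{2t}\Big)e^{i\mu\vartheta}.$$

Let $0<\nu<1$, and insert Schläfli's formula

$$I_\mu(w)=\frac1\pi\int_0^\pi e^{w\cos v}\cos\mu v\,dv-\frac{\sin\pi\mu}\pi\int_0^\infty e^{-w\cosh v-\mu v}dv.$$

The first part is summed by Poisson's formula, and the second as two geometric series. With $\bar\nu=1-\nu$ and $k(v)=\sinh\bar\nu v/\sinh v$, the result is

$$\operatorname{Re}K_t=K_t^0(\vec r-\vec r\,')+\cos\pi\nu\,K_t^0(\vec r+\vec r\,')-\frac{\sin\pi\nu}{4\pi^2t}\int_{\mathbb R}e^{-(r^2+r'^2+2rr'\cosh v)/4t}\,k(v-i\vartheta)\,dv. \tag{19}$$

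The second term contributes $\frac18\cos\pi\nu$ to $J_t$. The Laplace transform of the third, with weight $e^{-\kappa^2t}$, has the rapidity form familiar from the Aharonov–Bohm problem [20]:

$$-\frac{\sin\pi\nu}{4\pi^2}\iint e^{-\kappa r\cosh\theta-\kappa r'\cosh\theta'}\,k(\theta-\theta'-i\vartheta)\,d\theta\,d\theta'.$$

Shift $\theta$ by $i(\varphi-\frac\pi2)$ and $\theta'$ by $i(\varphi'-\frac\pi2)$, simultaneously. Both shifts have modulus below $\pi/2$, and $k$ is analytic for $|\operatorname{Im}v|<\pi$, so this is allowed. With $q=\kappa\sinh\theta$ and $\omega=\kappa\cosh\theta$, the integrand becomes

$$e^{-\omega y+iqx}\,e^{-\omega'y'+iq'x'}\,k(\theta-\theta').$$

Put $y'=y$ and $x=x'+u$. By Fourier inversion, the $x'$ integral sets $q'=-q$. The $y$ integral then leaves

$$-\frac{\sin\pi\nu}{4\pi}\int e^{iqu}\,\frac{k(2\theta)}{\omega^3}\,dq. \tag{20}$$

Expanding in $\xi=\tanh\theta=q/\omega$, we have

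$$k(2\theta)=\sum_{j\ge0}c_j\xi^{2j},\qquad c_j=\tfrac12\,[\xi^{2j+1}]\,(1+\xi)^{2-\nu}(1-\xi)^{\nu}. \tag{21}$$

The singularity at $\xi=1$ gives $c_j\sim4^{-\nu}j^{-1-\nu}/\Gamma(-\nu)$, so $\sum|c_j|<\infty$. Since $\omega^2=\kappa^2+q^2$, we can invert the Laplace transform term by term:

$$J_t(u)=\frac{\cos\pi\nu}8-\frac{\sin\pi\nu}{4\pi}\int e^{iqu}h_t(q)\,dq,\qquad h_t(q)=\sqrt t\,e^{-tq^2}\sum_{j\ge0}\frac{c_j\,(tq^2)^j}{\Gamma(j+\frac32)}. \tag{22}$$

At $\nu=0$ and $\nu=1$, the method of images gives the first term alone. The total mass of $h_t$ is

$$\int\frac{k(2\theta)}{\cosh^2\theta}\,d\theta=\frac\pi2\tan\frac{\pi\bar\nu}2-\frac{\pi\bar\nu^2}{\sin\pi\bar\nu}.$$

Hence $J_t(0)=(2\bar\nu^2-1)/8$ and $b_2=2J_t(0)/\lambda^2$.

Let $M_\beta(p)=\sqrt{\beta/\pi}\,e^{-\beta p^2}$ be the Maxwell law. Inserting (18) and (22) in (17) and eliminating $z$, we arrive at

$$F(f)=M_\beta(f)+\rho\lambda^2\sum_c\frac{w_c}{d^2}\,F^{(1)}_{|\nu_c|}(f)+O(\rho^2), \tag{23}$$

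$$F^{(1)}_\nu=\frac{\cos\pi\nu}2\,M_{2\beta}-\frac{\sin\pi\nu}\pi\,M_{2\beta}*h_{2\beta}-\Big((1-\nu)^2-\frac12\Big)M_\beta. \tag{24}$$

The remainder depends on $f$. For abelian anyons the sum in (23) has a single term, of weight one.

As a check, the abelian second virial coefficient is $-b_2/b_1^2=\frac{\lambda^2}4(-1+4\nu-2\nu^2)$, in agreement with [10]. In [4] this value is taken as input for a sum rule. Here it follows from (22).

Projected on an axis, the correction in [4] is a multiple of $M_{2\beta}-M_\beta$. Equation (24) has that form at $\nu=0$ and $\nu=1$. For $0<\nu<1$ it does not. Indeed, the $c_j$ are eventually negative and $\sum j|c_j|=\infty$, so $F_\nu^{(1)}$ has an infinite absolute fourth moment. No value of the braid sums in [4] can therefore reproduce the distribution of kinetic momentum at fractional statistics.

## 4. Entropy of an energy shell – counting all eigenstates, and counting the non-thermal ones

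Let $\Pi_{\le E}$ project on the $N$-particle states of energy at most $E$, and let $\mathcal N(E)$ be its trace.

*Upper bounds.* We have $\Pi_{\le E}\le e^{\beta(E-H)}$ and $\Omega\ge1$. For $0\le s\le s_0$ this gives

$$\operatorname{Tr}\Pi_{\le E}\,1[A\ge Nt]\le z^{-N}e^{\beta E-sNt}Z(z,\beta,s).$$

Take $t=F(f)+\eta$ with $\eta>0$. By (15)–(17), the logarithm of the right side is

$$L^2\big[\Sigma-s\rho\eta+O(s^2)\big]+o(N).$$

For small $s>0$ it is below $L^2\Sigma-cN$. The same holds for $-f$.

Multiples of test functions approximate every continuous function vanishing at infinity uniformly. On probability measures, the vague and weak topologies agree. So the Lévy ball of radius $\delta$ about $F$ contains a set defined by finitely many conditions $|F^{\rm emp}(f_i)-F(f_i)|<\eta$. Therefore, for some $c>0$,

$$\operatorname{Tr}\Pi_{\le E}Q_\delta\le e^{L^2\Sigma-cN}. \tag{25}$$

The same argument with $s=0$ gives, for $\eta\ge0$,

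$$\mathcal N(E-\eta N)\le e^{L^2\Sigma-\beta\eta N+o(N)}. \tag{26}$$

*A lower bound at exactly $N$ particles.* We use the classical tiling argument [21], counting each eigenstate with its eigenvalue of $\Omega$ as weight.

Fix $\epsilon'<1$ close to $1$, put $\Sigma'=\Sigma(\rho,\epsilon')$, and take $0<\eta<(1-\epsilon')/11$. Consider the grand canonical state for $(\rho,\epsilon')$ in a square of large side $\ell$, a multiple of $4$. By (15) and Chernoff's inequality, with probability at least $\frac12$ its particle number and energy lie within $\eta\rho\ell^2/2$ of $\rho\ell^2$ and $\rho\epsilon'\ell^2$. Hence some particle number $n$ in this range has a weighted count of at least $e^{(\Sigma'-C'\eta)\ell^2}$ eigenstates with energy at most $\rho(\epsilon'+\eta/2)\ell^2$. Here $C'$ is independent of $\eta$.

Tile $\Lambda_L$ by such squares, up to an area $O(L\ell)$. Put $n$ particles in each of a fraction $1-\eta$ of them. Between $0$ and $2\eta\rho L^2$ particles remain. Divide the unused squares into squares of side $4$, and put the remaining particles into distinct ones, in their ground states. There is room if $\rho_0<1/32$, and each such particle has energy below $5$. For large $L$ the total energy is below $E$.

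By splitting, the weighted heat trace with Dirichlet walls between the squares is the product of the separate traces. Its weighted spectral measure is thus the convolution of the separate ones. Removing the walls can only lower the levels, by the min–max principle in each eigenspace of $\Omega$. Removing the weights costs at most the factor $\Omega_{\max}$. Letting $\eta\to0$ and then $\epsilon'\to1$, we obtain

$$\mathcal N(E)\ge e^{L^2\Sigma-o(N)}. \tag{27}$$

It remains to show that a shell of bounded width, at the prescribed energy $E$, holds this many states. We shall do so by moving states upward in energy in steps of order one.

*Most eigenstates have many isolated particles.* Call a particle *isolated* if no other centre lies within distance $2$, and let $I$ be the number of isolated particles. A graph without isolated vertices has a dominating set containing at most half its vertices. So if $I<N/4$, all particles lie within distance $2$ of some $5N/8$ or fewer of them.

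All particles then lie in the $5\times5$ blocks around at most $5N/8$ cells. These cells can be chosen in at most $(C/\rho)^{5N/8}$ ways. For each choice, (8) with $z=z_0$, $\beta=1$ and $s=0$ bounds the corresponding part of $\operatorname{Tr}\Omega e^{-H}$ by $z_0^{-N}e^{25N}$. Thus

$$\operatorname{Tr}\Pi_{\le E}\,1[I<N/4]\le e^{\frac58N\ln(1/\rho)+CN}\le e^{L^2\Sigma-N}, \tag{28}$$

if $\rho_0$ is small enough. Fix an eigenbasis, and call $\psi$ *good* if $\langle\psi,I\psi\rangle\ge N/8$. By (28), at most $2e^{L^2\Sigma-N}$ eigenstates of energy at most $E$ fail to be good.

*A random kick.* Let $g=g_1^4$, where $0\le g_1\le1$ is a nonzero smooth function supported inside the unit cell. Then $|\nabla g|^2+|\nabla^2g|^2\le Cg$. Let $\Theta$ be smooth, with $\Theta(t)=t$ on $[0,1]$ and $\Theta$ constant on $[2,\infty)$. Take independent random signs $\xi_c$, for $c\in\mathbb Z^2$, and a uniform shift $\tau\in[0,1)^2$. Define

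$$\Phi=N^{-1/2}\sum_c\xi_c\Phi_c,\qquad \Phi_c=\Theta\Big(\sum_jg(\vec r_j-c-\tau)\Big).$$

Let $n_c$ be the number of particles in the shifted cell $c$. The cutoff $\Theta$ and the bound on $g$ give

$$|\nabla\Phi_c|^2\le C\,1[n_c\ge1],\qquad |\nabla^2\Phi_c|^2\le Cn_c,$$

where the derivatives are taken in all $2N$ coordinates. The gradient of $\Phi_c$ has components only for the particles in cell $c$. Hence $|\nabla\Phi|^2=N^{-1}\sum_c|\nabla\Phi_c|^2\le C$. An isolated particle is always alone in its cell, so the average of $|\nabla\Phi|^2$ over $\tau$ is at least $(I/N)\int|\nabla g|^2$.

Let $\psi$ be a good eigenstate with energy $E_\psi\le E\le2N$. Multiplication by $e^{i\Phi}$ preserves the domain of $H$, and

$$(H-E_\psi)e^{i\Phi}\psi=e^{i\Phi}\big(-2i\nabla\Phi\cdot\nabla\psi-i(\nabla^2\Phi)\psi+|\nabla\Phi|^2\psi\big).$$

Let $X$ be the energy measured in the state $e^{i\Phi}\psi$, minus $E_\psi$. The first two terms are linear in the signs. On averaging, they drop out of the mean of $X$, and their squared norms reduce to sums over single cells. Therefore

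$$\mathbb EX\ge2\delta_0:=\tfrac18\int|\nabla g|^2,\qquad \mathbb EX^2\le\frac CN(E_\psi+N)+C\le C_2,$$

with universal constants.

Choose an integer $r\ge2C_2/\delta_0^2$, and put $\Delta_0=r\delta_0$. We have

$$2\delta_0\le\mathbb EX\le\delta_0+\Delta_0\,\mathbb P(\delta_0\le X\le\Delta_0)+C_2/\Delta_0.$$

It follows that

$$\mathbb P(\delta_0\le X\le\Delta_0)\ge1/2r. \tag{29}$$

Let $\mathcal N_k$ count the eigenvalues in $(E-(k+1)\delta_0,\,E-k\delta_0]$. Sum (29) over the good eigenstates in this interval. For each realization of $\Phi$, the kicked states are orthonormal, so their total weight in a spectral subspace is at most its dimension. If $k\ge r$ and $\mathcal N_k\ge4e^{L^2\Sigma-N}$, at least half the states are good, and we conclude that

$$\max_{k-r\le l<k}\mathcal N_l\ge\mathcal N_k/4r^2. \tag{30}$$

Fix a small $\eta>0$. By (26) and (27), some $k\le\eta N/\delta_0$ has $\mathcal N_k\ge e^{L^2\Sigma-o(N)}$. Apply (30) repeatedly until the index is below $r$. This takes at most $\eta N/\delta_0$ steps and loses at most a factor $e^{C\eta N}$, so the condition for (30) holds at every step. The final interval lies in $(E-\Delta_0,E]$.

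Since $\eta$ is arbitrary, $\mathcal D\ge e^{L^2\Sigma-o(N)}$. Together with (26), this proves (3). Dividing (25) by $\mathcal D$ proves (4), with a smaller $c$. The statement about individual eigenstates is Markov's inequality. **This completes the proof of the theorem.** ∎

From (16), $\partial\Sigma/\partial(\rho\epsilon)=\beta$ at fixed $\rho$. So the temperature seen in the momenta of an eigenstate is the one defined by the Boltzmann entropy (3). This gives a precise answer, for the dilute gas, to the question about temperature and entropy raised in [4].

Two consequences follow from (4) by known arguments.

*Random matrices* (compare [3,22]). Take $\Delta=\Delta_0$ and conjugate $H$ by a Haar-random unitary on the shell. This changes the extensive Hamiltonian by at most $\Delta_0$ in norm. Each rotated basis vector is uniform on the unit sphere, and $\langle\psi,Q_\delta\psi\rangle$ is a 2-Lipschitz function with mean at most $e^{-cN}$. By Lévy's lemma [23], it exceeds its mean by $t$ with probability at most $2e^{-c_1\mathcal Dt^2}$, for a universal $c_1>0$. Take $t=\mathcal D^{-1/4}$ and sum over the basis. With probability tending to one, *every* vector of the rotated eigenbasis satisfies

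$$\langle\psi,Q_\delta\psi\rangle\le e^{-cN}+\mathcal D^{-1/4}.$$

*Time evolution* (compare [7]). Write a normalized state of the shell as $\sum_\alpha\psi_\alpha$, with components in distinct eigenspaces of the unperturbed $H$. Put $\mathcal D_{\rm eff}=1/\sum_\alpha\|\psi_\alpha\|^4$. Let $q_\alpha$ be the trace of $Q_\delta$ in the eigenspace $\alpha$. The time average of $\langle Q_\delta\rangle$ is at most

$$\sum_\alpha\|\psi_\alpha\|^2\min(1,q_\alpha)\le\big(e^{-cN}\mathcal D/\mathcal D_{\rm eff}\big)^{1/2}.$$

Hence any state with $\mathcal D_{\rm eff}\ge e^{-cN/2}\mathcal D$ has thermal momenta for all but an exponentially small fraction of the time.

## 5. Concluding Remarks

We have derived the thermal momentum distribution in almost all eigenstates of a dilute gas with braid statistics, without any assumption on the form of the eigenfunctions. The distribution is the exact one at fixed density, and its first correction for point particles is (23)–(24). Braids never have to be counted. A loop that encircles other particles acts on them as a unitary symmetry, and (10) shows that this cannot increase the modulus of their partition function.

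The result has definite limits. It concerns almost all eigenstates, and we do not claim that every eigenstate of the unperturbed gas is thermal. It does not use or prove chaos, and it includes the ideal Bose and Fermi gases. It treats one Cartesian component of the kinetic momenta at a time, whereas [4] works with a Fourier transform in the single-valued gauge. The density expansion is proved to be asymptotic, and no convergence is claimed. Whether chaos removes the exceptional eigenstates for hard discs remains open.
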